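# The scaling-critical Navier–Stokes regularity criterion for one derivative of the pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a solution of the three-dimensional Navier–Stokes equations is regular if one partial derivative of the pressure lies in $L^\beta_tL^\alpha_x$ with $2/\beta+3/\alpha=3$ and $1\le\beta<\infty$. This brings the criterion of Cao and Titi to the scale-invariant exponent, with no smallness assumption and no Lorentz refinement.

## 1. Introduction

Consider
$$\partial_tu+u\cdot\nabla u-\Delta u+\nabla\pi=0,\qquad \operatorname{div}u=0\qquad\text{in }\mathbb R^3\times(0,T),$$
with $T<\infty$ and $\pi=\sum R_iR_j(u_iu_j)$. The $L^\beta_tL^\alpha_x$ norm of a derivative of $\pi$ is scale invariant exactly when
$$\frac2\beta+\frac3\alpha=3.\tag{1.1}$$
On this line, a bound on the full gradient $\nabla\pi$ implies regularity (Berselli–Galdi [1], Zhou [15], Struwe [13]). The problem, which goes back to Cao and Titi [2], is whether the single derivative $\partial_3\pi$ suffices.

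**Previous results.** Regularity was known under the following conditions on $\partial_3\pi$.

- Cao–Titi [2]: $L^\beta L^\alpha$ with $2/\beta+3/\alpha<20/7$ and $\alpha>21/16$.
- Zhou–Pokorný [16]: $L^\beta L^\alpha$ with $2/\beta+3/\alpha<29/10$ and $30/23<\alpha\le10/3$.
- Chae–Wolf [3] proved regularity for $u_3\in L^pL^q$ with $2/p+3/q<1$. By estimate (4.1) below, this covers $2/\beta+3/\alpha<3$.
- Wang–Wu–Zhang [14] proved regularity for $u_3\in L^{p,1}L^q$ with $2/p+3/q=1$ and $3<q<\infty$. In the same way this reaches (1.1) for $1<\beta<\infty$, but only in the strictly smaller Lorentz class $L^{\beta,1}L^\alpha$.

The critical one-component criteria of [4, 7] and their recent Besov refinements [6, 10] require more than half a derivative of $u_3$ in $L^2$-based spaces. The known linear estimates for $u_3$ in terms of $\partial_3\pi$ do not supply this. To my knowledge, no point of (1.1) had been reached in Lebesgue spaces.

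**Theorem 1.** *Let $u$ be a Leray–Hopf solution with divergence-free data in $H^1(\mathbb R^3)$. Suppose*
$$\partial_3\pi\in L^\beta(0,T;L^\alpha(\mathbb R^3)),\qquad \frac2\beta+\frac3\alpha\le3,\qquad 1\le\beta\le\infty,\quad 1<\alpha\le\infty .$$
*Then $u$ is a strong solution on $[0,T]$. In particular, it is smooth on $\mathbb R^3\times(0,T]$.*

Part of the proof is a new scale-invariant criterion on $u_3$ alone.

**Theorem 2.** *A strong solution on $[0,T)$ continues past $T$ if*
$$\int_0^T\!\!\int_{\mathbb R^3}|u_3||\nabla u_3|^2<\infty\qquad\text{and}\qquad \|u_3(\cdot,x_3,t)\|_{L^3(\mathbb R^2)}\in L^{9,3}(\mathbb R\times(0,T)).$$

We do not treat $\beta<1$ or the endpoint $(\beta,\alpha)=(\infty,1)$. We also do not settle the Prodi–Serrin problem $u_3\in L^pL^q$, $2/p+3/q=1$.

**Method.** We follow the idea of Chen, Le and Qian [5], who treat $\partial_3u$ and build on [3, 14]. They test the energy balance with the heat kernel in $x_3$ alone and estimate the pressure in mixed norms. They then split functions into a vertical mean and an oscillation controlled by $\partial_3$. On its own, this scheme requires summability over scales, which is the source of the Lorentz index $1$. We remove that requirement in two ways.

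- For $\beta\le3$ (Section 3), we couple the planar energy to a planar $L^{6/5}$ estimate for the vertical vorticity.
- For $\beta>3$ (Section 4), we apply the mean–oscillation splitting to the pressure, over lengths much greater than its horizontal wavelength.

The use of $\omega_3$ in $L^r$, $r<2$, with the horizontal Biot–Savart law comes from [4]. We also borrow Maz'ya's truncation method, Hedberg's pointwise optimization and Davies's weighted form of Nash's argument.

## 2. Preliminaries

### Reductions and notation

If $\alpha\le3$, lower $\beta$ until (1.1) holds. If $\alpha>3$, interpolate with the energy-class bound $\nabla\pi\in L^1L^{3/2}$ to get $\partial_3\pi\in L^1L^3$. So we may assume (1.1) with $1\le\beta<\infty$.

By weak–strong uniqueness, it suffices to continue a strong solution on $[0,T)$ past $T$. We may move the time origin as close to $T$ as we like. In particular, we assume $u\in C^\infty([0,T);H^s)$ for every $s$.

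Estimates are made on $I=(0,T')$ with $T'<T$, so all quantities that we absorb are finite. Constants $C$, and those implied by $\lesssim$, depend only on exponents. Constants $C_0$ may also depend on the initial data, on $T$ and on the assumed norms, but **not on $T'$**.

Write $x=(x_h,x_3)$, $u=(u_h,u_3)$ and $\omega=\operatorname{curl}u$. Let $\mathbb P$ be the Leray projection, and set
$$\mathcal L=\partial_t+u\cdot\nabla-\Delta,\qquad \mathcal Tg(t)=\int_0^te^{(t-s)\Delta}g(s)\,ds .$$
We use the following functions of $(x_3,t)$:
$$\langle g\rangle=\int_{\mathbb R^2}g\,dx_h,\qquad [g]_r=\|g\|_{L^r(\mathbb R^2_{x_h})}.$$
Their Lebesgue and Lorentz norms $\|\cdot\|_s$ and $\|\cdot\|_{s,q}$ are taken over $\mathbb R\times I$ unless a time is specified. The notation $L^s_vL^r_h$ means $L^s(\mathbb R_{x_3};L^r(\mathbb R^2_{x_h}))$. Put
$$\|g\|_X=\|[g]_3\|_{9,3},\qquad \|g\|_Y=\|[g]_{3/2}\|_{9/2,\,3/2}.$$

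We use the Hölder and Young inequalities in Lorentz spaces [12]. They give $\|gh\|_Y\lesssim\|g\|_X\|h\|_X$. We also need three facts.

**(F1)** Fourier multipliers on $\mathbb R^3$ that are homogeneous of degree $0$ and smooth away from the origin are bounded on $L^s_vL^r_h$ for $1<r,s<\infty$ (Lizorkin [9]). By real interpolation they are bounded on $X$ and $Y$. Replacing $\xi_3$ by $\delta\xi_3$ in the symbol does not change the operator norm, as one sees by dilating $x_3$.

**(F2)** We have $\|\nabla\mathcal Tg\|_X\lesssim\|g\|_Y$. Indeed, the heat kernel $\Gamma$ satisfies $[\nabla\Gamma]_{3/2}\lesssim(x_3^2+t)^{-4/3}\in L^{9/8,\infty}$. Apply Young's inequality first in $x_h$ and then in $(x_3,t)$.

**(F3)** For $1\le r\le q\le\infty$, the solution operator of $\mathcal L$ from time $s$ to time $t$ maps $L^r$ to $L^q$ with norm at most $C(t-s)^{-\frac32(1/r-1/q)}$. Here $C$ is independent of $u$. This is Nash's estimate [11], whose proof is unaffected by a divergence-free drift.

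### Two lemmas

**Lemma 3.** *Let $y\ge0$ be bounded on $\mathbb R\times I$, with $y^2\in W^{1,1}(I;L^1(\mathbb R))$. Suppose that, in distributions,*
$$(\partial_t-\partial_3^2)y^2+E\le S+\partial_3(yJ),\tag{2.1}$$
*where $0\le E,S\in L^1$, $J\in L^2$ and $|\partial_3y|^2\lesssim E$. Put $Q=\|y(0)\|_2^2+\|S\|_1$. Then*
$$\sup_t\|y(t)\|_2^2+\|E\|_1+\|y\|_6^2\lesssim Q,\qquad \|y\|_{6,2}^2\lesssim Q+\|J\|_2^2 .$$

*Proof.* The first bound follows by integrating (2.1) and using $\|y(t)\|_6^6\lesssim\|y(t)\|_2^4\|\partial_3y(t)\|_2^2$.

For the second, put $\tilde J=J+2\partial_3y$, so that $\partial_ty^2\le S+\partial_3(y\tilde J)$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,\frac14]$ and to $1$ on $[1,\infty)$. Testing with $\chi'(4^{-j}y^2)$, $j\in\mathbb Z$, gives
$$\frac d{dt}\int4^j\chi(4^{-j}y^2)\,dx_3\lesssim\int_{\{2^{j-1}<y<2^j\}}\big(S+|\tilde J||\partial_3y|\big)\,dx_3 .$$
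These sets are disjoint, and $\sum_j4^j\chi(4^{-j}y^2)\lesssim y^2$. Hence the numbers $\mu_j=\sup_t4^j|\{y(t)\ge2^j\}|$ satisfy $\sum\mu_j\lesssim Q+\|J\|_2^2$.

Let $d_j=\iint_{\{2^j<y<2^{j+1}\}}|\partial_3y|^2$, so that $\sum d_j\lesssim Q$. If $y(t)\in H^1(\mathbb R)$ exceeds $2^{j+1}$ somewhere, it crosses the interval $(2^j,2^{j+1})$. Cauchy–Schwarz then gives
$$4^j\le4^{-j}\mu_j\int_{\{2^j<y(t)<2^{j+1}\}}|\partial_3y|^2dx_3 .$$
Such times have measure at most $16^{-j}\mu_jd_j$. So the space-time measure of $\{y>2^{j+1}\}$ is at most $64^{-j}\mu_j^2d_j$, and
$$\|y\|_{6,2}^2\lesssim\sum_j4^j|\{y>2^{j+1}\}|^{1/3}\le\sum_j\mu_j^{2/3}d_j^{1/3}\lesssim Q+\|J\|_2^2.\qquad\square$$

We will apply this with $y=[\Theta]_2$, for which $|\partial_3y|\le[\nabla\Theta]_2$. Transport produces the term $J_\Theta=y^{-1}\langle u_3\Theta^2\rangle$, defined as $0$ where $y=0$. The planar inequality $[\Theta]_3\lesssim[\Theta]_2^{2/3}[\nabla\Theta]_2^{1/3}$ and Hölder's inequality with $\frac19+\frac1{18}+\frac13=\frac12$ give
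$$\|J_\Theta\|_2\lesssim\|[u_3]_3\|_9\,\|y\|_6^{1/3}\,\|\nabla\Theta\|_{L^2_{t,x}}^{2/3}.\tag{2.2}$$

**Lemma 4.** *Assume (1.1) with $1\le\beta\le3$. Let $\theta\in C^\infty([0,T);H^s)$ for every $s$, and let $\mathcal L\theta=f\in L^\beta(0,T;L^\alpha)$. Then*
$$\iint|\theta||\nabla\theta|^2+\|[\theta]_3\|_9\le C_0 .$$
*If also $\|[u_3]_3\|_9\le C_0$, then $\|\theta\|_X\le C_0$.*

*Proof.* Put $\Theta=|\theta|^{3/2}$. Then
$$\mathcal L\Theta^2+\tfrac83|\nabla\Theta|^2=3f\theta|\theta|,\qquad \iint|f|\theta^2\le\|f\|_{L^\beta L^\alpha}\|\Theta\|_{L^{4\beta'/3}L^{2\beta}}^{4/3}.$$
Since $2\le2\beta\le6$, the last norm is controlled by the norm of $\Theta$ in $L^\infty L^2\cap L^2\dot H^1$. Integration and Young's inequality therefore bound that norm, and $\iint|f|\theta^2$, by $C_0$.

Integrating only in $x_h$ gives (2.1) with
$$y=[\Theta]_2=[\theta]_3^{3/2},\quad E=[\nabla\Theta]_2^2,\quad S=3\langle|f|\theta^2\rangle,\quad J=-J_\Theta .$$
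Now apply Lemma 3 and (2.2). $\square$

Since $\mathcal Lu_3=-\partial_3\pi$, Lemma 4 shows that **Theorem 2 implies Theorem 1 for $1\le\beta\le3$.**

## 3. Proof of Theorem 2

Let $\varepsilon\in(0,1)$ be a small absolute constant. The $L^{9,3}$ norm is absolutely continuous, so after moving the time origin we have
$$\|u_3\|_X\le\varepsilon,\qquad \iint|u_3||\nabla u_3|^2\le\varepsilon^3 .$$
We will bound $A=\|u\|_X$ independently of $T'$. We may assume $A>0$.

### Step 1. The planar energy

Put $e=[u]_2^2$, $D=[\nabla u]_2^2$ and $F=\langle(|u|^2+2\pi)u_3\rangle$. Integrating the local energy identity in $x_h$ gives, as in [14, §2],
$$(\partial_t-\partial_3^2)e+2D=-\partial_3F.\tag{3.1}$$
By (F1), $\|F\|_{3,1}\lesssim\||u|^2+2\pi\|_Y\|u_3\|_X\lesssim\varepsilon A^2$. The spatial derivative of the one-dimensional heat kernel is bounded by $C(x_3^2+t)^{-1}\in L^{3/2,\infty}$. Since $D\ge0$, Duhamel's formula gives
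$$\Lambda:=\|e\|_\infty+\|F\|_3\le C_0+C\varepsilon A^2.\tag{3.2}$$

### Step 2. A planar inequality for the vertical vorticity

We have $\mathcal L\omega_3=\omega\cdot\nabla u_3$. Write $\omega_3=\omega^\flat+\zeta$, where
$$\mathcal L\omega^\flat=0,\quad\omega^\flat(0)=\omega_3(0),\qquad \mathcal L\zeta=\omega\cdot\nabla u_3,\quad\zeta(0)=0 .$$
Lemma 4 gives $\|\omega^\flat\|_X\le C_0$. The source $\omega\cdot\nabla u_3$ and all its derivatives lie in $L^1\cap L^\infty$, uniformly on $\bar I$. Hence the same holds for $\zeta$.

Below, $\zeta^{1/5}$ and $\zeta^{3/5}$ denote odd powers. Put $N=\langle|\zeta|^{6/5}\rangle$, a bounded Lipschitz function of $(x_3,t)$. Apply $\mathcal L$ to $(\zeta^2+\eta^2)^{3/5}-\eta^{6/5}$ and let $\eta\to0$, using Fatou's lemma. This shows that $\zeta^{3/5}\in L^2(I;H^1)$ and
$$(\partial_t-\partial_3^2)N+\tfrac23[\nabla\zeta^{3/5}]_2^2\le-\partial_3\langle u_3|\zeta|^{6/5}\rangle+\tfrac65\langle\zeta^{1/5}\omega\cdot\nabla u_3\rangle .\tag{3.3}$$
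Define
$$\Psi=N^{1/4}\zeta^{1/5},\qquad\Theta=\Psi^3,\qquad y=[\Theta]_2=N^{5/4},\qquad E=N^{3/2}[\nabla\zeta^{3/5}]_2^2 .$$
Since $|\partial_3N|\le2N^{1/2}[\nabla\zeta^{3/5}]_2$, we have $|\partial_3y|\le[\nabla\Theta]_2\le\frac52E^{1/2}$. Multiply (3.3) by $\frac52N^{3/2}$ and use the convexity of $N\mapsto N^{5/2}$:
$$(\partial_t-\partial_3^2)y^2+E\le-\tfrac52\partial_3(yJ_\Theta)+3J_\Theta\partial_3y+3y\langle\Psi\,\omega\cdot\nabla u_3\rangle .\tag{3.4}$$

In the last term we integrate by parts only where $u_3$ is small relative to $\Psi^2$. Set
$$\lambda=\varepsilon\Lambda^{-1/2},\qquad G=\Psi\operatorname{sgn}(u_3)\min(|u_3|,\lambda\Psi^2),\qquad V=\Psi\nabla u_3-\nabla G .$$
Then $|G|\le\lambda|\Theta|$. Moreover $G$ is a locally Lipschitz function of $(\Theta,u_3)$, so $G\in L^2(I;H^1)$. There are two cases.

- Where $|u_3|<\lambda\Psi^2$, we have $V=-u_3\nabla\Theta/(3\Psi^2)$.
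- Elsewhere, $|\nabla G|\le\lambda|\nabla\Theta|$ almost everywhere, and $|\Psi|\le(|u_3|/\lambda)^{1/2}$.

In both cases,
$$|V|\le\lambda|\nabla\Theta|+\lambda^{-1/2}|u_3|^{1/2}|\nabla u_3|.\tag{3.5}$$
Because $\operatorname{div}\omega=0$, we have $\langle\omega\cdot\nabla G\rangle=\partial_3J_1$, where $J_1=\langle\omega_3G\rangle$ and $|J_1|\lesssim\lambda yD^{1/2}$. Thus (3.4) implies (2.1), with $y(0)=0$ and
$$J=3J_1-\tfrac52J_\Theta,\qquad S=3(|J_\Theta|+|J_1|)|\partial_3y|+3y\langle|\omega||V|\rangle .$$

Define
$$M^2=\sup_t\|y(t)\|_2^2+\|E\|_1,\qquad K^2=\Lambda^{-1}\|y^2D\|_1 .$$
Then $\|y\|_6\lesssim M$. By (2.2), $\|J_\Theta\|_2\lesssim\varepsilon M$, and by the choice of $\lambda$, $\|J_1\|_2\lesssim\varepsilon K$. By (3.5),
$$\|y\langle|\omega||V|\rangle\|_1\lesssim\Lambda^{1/2}K\big(\lambda M+\lambda^{-1/2}\varepsilon^{3/2}\big)=\varepsilon KM+\varepsilon\Lambda^{3/4}K .$$
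Consequently,
$$\|S\|_1+\|J\|_2^2\lesssim\varepsilon(M+K)^2+\varepsilon\Lambda^{3/4}K.\tag{3.6}$$

### Step 3. The weighted dissipation

Lemma 3 gives $M^2\lesssim\|S\|_1$. To bound $K$, multiply (3.1) by $y^2$ and (2.1) by $e$, add, and integrate. Since $y(0)=0$,
$$2\Lambda K^2\le\iint\Big(-4y\,\partial_3y\,\partial_3e+2Fy\,\partial_3y+eS-yJ\,\partial_3e\Big)dx_3\,dt .$$
From $|\partial_3e|\le2(eD)^{1/2}$ we get $\|y\partial_3e\|_2\le2\Lambda K$. Also
$$\|Fy\partial_3y\|_1\le\|F\|_3\|y\|_6\|\partial_3y\|_2\lesssim\Lambda M^2 .$$
Dividing by $\Lambda$ and using Young's inequality gives $K^2\lesssim M^2+\|S\|_1+\|J\|_2^2$.

With (3.6), this yields $M+K\lesssim\varepsilon\Lambda^{3/4}$ for small $\varepsilon$. Lemma 3 and (3.6) then give $\|y\|_{6,2}\lesssim\varepsilon\Lambda^{3/4}$. As $[\zeta]_{6/5}=y^{2/3}$,
$$\|[\zeta]_{6/5}\|_{9,3}\lesssim\Lambda^{1/2}.\tag{3.7}$$

### Step 4. Recovering the velocity

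The horizontal Helmholtz decomposition reads
$$u_h=v-\nabla_h\Delta_h^{-1}\partial_3u_3,\qquad v=\nabla_h^\perp\Delta_h^{-1}\omega_3,\qquad [v]_2\le e^{1/2}.$$
Split $v$ smoothly at horizontal frequency $1$. Bernstein's inequality for the low part, and the embedding $\dot W^{1,6/5}(\mathbb R^2)\subset L^3$ for the contribution of $\zeta$ to the high part, give
$$[v]_3\lesssim e^{1/2}+[\omega^\flat]_3+[\zeta]_{6/5}.$$
By the energy inequality,
$$\|e^{1/2}\|_{9,3}\lesssim\|e^{1/2}\|_2^{2/9}\|e^{1/2}\|_\infty^{7/9}\le C_0\Lambda^{7/18}.$$
Hence (3.7), Young's inequality and (3.2) give
$$\|v\|_X\le C_0+C\Lambda^{1/2}\le C_0+C\varepsilon^{1/2}A.\tag{3.8}$$

The operator $\nabla_h\Delta_h^{-1}\partial_3$ is unbounded near the vertical frequency axis, so there we use the equation instead. For $\delta>0$, let $\mathsf m$ and $\mathsf n=(\mathsf n_1,\mathsf n_2)$ be the multipliers with symbols
$$\frac{\delta^2\xi_3^2}{|\xi_h|^2+\delta^2\xi_3^2}\qquad\text{and}\qquad\frac{\delta\xi_3\xi_h}{|\xi_h|^2+\delta^2\xi_3^2}.$$
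By (F1) they are bounded on $X$ and $Y$ uniformly in $\delta$. They satisfy $\mathsf m\nabla_h=\delta\,\mathsf n\,\partial_3$. Therefore
$$(1-\mathsf m)u_h=(1-\mathsf m)v-\delta^{-1}\mathsf nu_3,$$
$$\mathsf mu=\mathsf me^{t\Delta}u(0)-\partial_3\mathcal T\mathbb P\Big(\delta\sum_{j=1}^2\mathsf n_j(u_ju)+\mathsf m(u_3u)\Big).$$
By (F2) and (3.8),
$$A\le C_0+C\big(\varepsilon^{1/2}A+\varepsilon\delta^{-1}+\delta A^2\big).$$
Choose $\delta=\varepsilon^{1/2}/A$. Then $A\le C_0+C\varepsilon^{1/2}A$, so $A\le C_0$ for small $\varepsilon$.

### Step 5. Continuation

We now know that $u\in L^9(0,T;L^9_vL^3_h)$. At a fixed time, the inequalities
$$[g]_6\lesssim[g]_2^{1/3}[\nabla g]_2^{2/3},\qquad \|g\|_{L^6_vL^2_h}\lesssim\|g\|_2^{2/3}\|\nabla g\|_2^{1/3}$$
give
$$\|u\cdot\nabla u\|_2\le\|u\|_{L^9_vL^3_h}\|\nabla u\|_{L^{18/7}_vL^6_h}\lesssim\|u\|_{L^9_vL^3_h}\|\nabla u\|_2^{2/9}\|\Delta u\|_2^{7/9}.$$
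Testing the equation with $-\Delta u$ yields $\frac d{dt}\|\nabla u\|_2^2\lesssim\|u\|^9_{L^9_vL^3_h}\|\nabla u\|_2^2$. So the $H^1$ norm stays bounded, and Theorem 2 follows. $\square$

## 4. Proof of Theorem 1 for $3<\beta<\infty$

In this section $\|\cdot\|_r$ is the norm of $L^r(\mathbb R^3)$. We index space-time norms by **reciprocal** exponents:
$$\|g\|_{(a,b)}=\|g\|_{L^{1/a}(I;L^{1/b}(\mathbb R^3))}.$$
Fix $0<\sigma<\min(1/\beta,1/24)$ and define
$$\frac1q=\frac13-\frac{2\sigma}3,\qquad\frac1k=\frac{2\sigma}3,\qquad\frac1d=\frac12-\frac1{3\beta}-\frac\sigma3,\qquad\frac1p=\frac13+\frac1{3\beta}.$$
Note that $2<d<k$ and $p>2$.

Put $f(t)=\|\partial_3\pi(t)\|_\alpha$. By (F3),
$$\|u_3(t)\|_q\le C_0+C\int_0^t(t-s)^{-1+1/\beta-\sigma}f(s)\,ds.\tag{4.1}$$
The Hardy–Littlewood–Sobolev inequality gives $u_3\in L^{1/\sigma}(0,T;L^q)$. Let $\varepsilon\in(0,1)$ be small, depending only on $\beta$ and $\sigma$. After moving the time origin,
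$$\|u_3\|_{(\sigma,1/q)}\le\varepsilon,\qquad\|f\|_{L^\beta}\le1 .$$

We estimate four quantities in terms of one another:
$$\mathcal Z=\sup_I\|\nabla_hu\|_2^2+\int_I\|\nabla\nabla_hu\|_2^2\,dt,\qquad \mathcal G=\|\nabla u\|_{(\frac12-\sigma,\frac16+\frac{2\sigma}3)},$$
$$\mathcal U=\|u\|_{(\frac13-\sigma,\frac{2\sigma}3)},\qquad\mathcal P=\|\pi\|_{L^p(I;L^k_vL^d_h)}.$$
Hölder's inequality gives $\|u_3\nabla u\|_{(\frac12,\frac12)}\le\varepsilon\mathcal G$. Since $\partial_3u_3=-\operatorname{div}_hu_h$, Sobolev's inequality gives
$$\big\||\nabla_hu|+|\nabla u_3|\big\|_{(\frac12-\tau,\frac16+\frac{2\tau}3)}\lesssim\mathcal Z^{1/2},\qquad0\le\tau\le\tfrac12.\tag{4.2}$$

Let $\mathsf A_\ell$ be the vertical mean at scale $\ell$, meaning convolution in $x_3$ with a standard mollifier of width $\ell$. Let $\mathsf B_L$ be the analogous horizontal mean at scale $L$.

### Step 1. The horizontal gradient

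We claim that
$$\mathcal Z\le C_0+C\varepsilon^2\mathcal G^2.\tag{4.3}$$
The argument is from [8, 2]. Testing the equation with $-\Delta_hu$ produces the term $\sum_{l\le2}\sum_{i,j}\int\partial_lu_i\,\partial_iu_j\,\partial_lu_j$. By the Cayley–Hamilton theorem, the terms with $i,j\le2$ sum to
$$-\int\partial_3u_3\big(|\nabla_hu_h|^2-\det\nabla_hu_h\big).$$
Every other term contains a horizontal derivative of $u_3$. Moving that derivative off $u_3$ in each term bounds the total by $C\int|u_3||\nabla u||\nabla\nabla_hu|$. Young's inequality gives (4.3).

### Step 2. The vertical derivative

We claim that
$$\mathcal G\le C_0+C\mathcal Z^{1/2}+C\,\mathcal U\mathcal Z^{1/6}.\tag{4.4}$$
By (4.2), only $\partial_3u$ needs to be estimated. Write $u=u^0+w$, where
$$u^0=e^{t\Delta}u(0)-\partial_3\mathcal T\mathbb P(u_3u),\qquad w=-\sum_{j=1}^2\partial_j\mathcal T\mathbb P(u_ju).$$
Then $\partial_3^2w=\sum_{j\le2}\partial_j\Phi_j$, with $\Phi_j=-\partial_3^2\mathcal T\mathbb P(u_ju)$. By maximal regularity for the heat equation, $\nabla^2\mathcal T$ is bounded in $\|\cdot\|_{(a,b)}$ for $0<a,b<1$. Hence
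$$\|\Phi\|_{(\frac23-2\sigma,\frac{4\sigma}3)}\lesssim\mathcal U^2,\qquad\|\partial_3u^0\|_{(\frac12-\sigma,\frac16+\frac{2\sigma}3)}\le C_0+C\,\mathcal U\|u_3\|_{(\frac16,\frac16)}.$$
The Gagliardo–Nirenberg inequality and (4.2) with $\tau=2\sigma$ give
$$\|u_3\|_{(\frac16,\frac16)}\lesssim\|u_3\|_{(\sigma,1/q)}^{2/3}\|\nabla u_3\|^{1/3}_{(\frac12-2\sigma,\frac16+\frac{4\sigma}3)}\lesssim\mathcal Z^{1/6}.$$

Let $M_v$ and $M_h$ be the vertical and horizontal maximal operators, and put $\mathcal M=M_vM_h$. We have the standard pointwise bounds
$$|\mathsf A_\ell g|\lesssim M_vg,\qquad|\mathsf A_\ell\partial_3g|\lesssim\ell^{-1}M_vg,\qquad|g-\mathsf A_\ell g|\lesssim\ell M_v\partial_3g,$$
and their analogues for $\mathsf B_L$. Decompose
$$\partial_3u=\mathsf A_\ell\partial_3u+(1-\mathsf A_\ell)(1-\mathsf B_L)\partial_3u+(1-\mathsf A_\ell)\mathsf B_L(\partial_3w+\partial_3u^0).$$
For all $\ell,L>0$, this gives
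$$|\partial_3u|\lesssim\ell^{-1}\mathcal Mu+L\,\mathcal M(\nabla_h\partial_3u)+\ell L^{-1}\mathcal M\Phi+\mathcal M\partial_3u^0 .$$
Optimizing $\ell$ and $L$ at each point, we get
$$|\partial_3u|\lesssim\big(\mathcal Mu\cdot\mathcal M(\nabla_h\partial_3u)\cdot\mathcal M\Phi\big)^{1/3}+\mathcal M\partial_3u^0 .$$
The mean of the three pairs $(\frac13-\sigma,\frac{2\sigma}3)$, $(\frac12,\frac12)$ and $(\frac23-2\sigma,\frac{4\sigma}3)$ is the pair defining $\mathcal G$. So Hölder's inequality and the maximal theorem bound the first term by $C(\mathcal U\cdot\mathcal Z^{1/2}\cdot\mathcal U^2)^{1/3}$. This proves (4.4).

### Step 3. The pressure

We claim that
$$\mathcal P\lesssim\mathcal Z^{1/3}+\mathcal G^{2/3}.\tag{4.5}$$
Incompressibility gives
$$\Delta\pi=2\det\nabla_hu_h+2\sum_{i=1}^2\big(\partial_3(u_3\partial_iu_i)-\partial_i(u_3\partial_3u_i)\big).$$
Split $\pi=\pi_1+\pi_2$ accordingly, and put $\frac1r=\frac23+\frac2{3\beta}<1$. By the Calderón–Zygmund inequality,
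$$\|\nabla^3\pi_1\|_r\lesssim g_1:=\big\||\nabla_hu||\nabla\nabla_hu|\big\|_r,\qquad\|\nabla\pi_2\|_2\lesssim g_2:=\|u_3\nabla u\|_2 .$$
We have $\|g_2\|_{L^2}\le\mathcal G$, and (4.2) with $\tau=1/\beta$ gives $\|g_1\|_{L^{\beta'}}\lesssim\mathcal Z$.

Fix a time and write $\|\cdot\|_*$ for the norm of $L^k_vL^d_h$. Let $P_\lambda$, $\lambda\in2^{\mathbb Z}$, be the horizontal Littlewood–Paley projections. For $1\le s\le d$, Young's inequality in $x_3$ and Bernstein's inequality in $x_h$ give
$$\begin{aligned}\|(1-\mathsf A_\ell)P_\lambda g\|_*&\lesssim\ell^{1+\frac1k-\frac1s}\lambda^{\frac2s-\frac2d}\|P_\lambda\partial_3g\|_s,\\ \|\mathsf A_\ell P_\lambda g\|_*&\lesssim\ell^{\frac1k-\frac1s}\lambda^{\frac2s-\frac2d}\|P_\lambda g\|_s .\end{aligned}\tag{4.6}$$
Also $\|P_\lambda g\|_s\lesssim\lambda^{-j}\|\nabla_h^jg\|_s$. Put $\gamma=1-\frac4{3\beta}>0$, and note that $\frac2d+\frac1k=1-\frac2{3\beta}$.

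First apply both lines of (4.6), with $\ell=1/\lambda$, to $\pi_1$ (with $s=r$) and to $\pi_2$ (with $s=2$):
$$\|P_\lambda\pi\|_*\lesssim\lambda^{-2\gamma}g_1+\lambda^{-\gamma/2}g_2.\tag{4.7}$$
Next take $\ell=h/\lambda$. Apply the first line to $\pi$ with $s=\alpha$, and the second line to $\pi_1$ and $\pi_2$:
$$\|P_\lambda\pi\|_*\lesssim h^{\frac2{3\beta}+\frac1k}\lambda^\gamma f+h^{\frac1k-\frac1r}\lambda^{-2\gamma}g_1+h^{\frac1k-\frac12}\lambda^{-\gamma/2}g_2.\tag{4.8}$$

Let $\mu>0$. For $\lambda\ge\mu$ use (4.7). For $\lambda<\mu$ put $\rho=(\mu/\lambda)^\gamma>1$ and use (4.8) with $h=\rho^4$. Its right side becomes
$$\rho^{\frac8{3\beta}+\frac4k-1}\mu^\gamma f+\rho^{\frac4k-\frac4r+2}\mu^{-2\gamma}g_1+\rho^{\frac4k-\frac32}\mu^{-\gamma/2}g_2 .$$
All three powers of $\rho$ are negative, because $\frac8{3\beta}<\frac89$, $\frac4k<\frac19$ and $\frac4r>\frac83$. Summing over $\lambda$ gives
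$$\|\pi\|_*\lesssim\mu^\gamma f+\mu^{-2\gamma}g_1+\mu^{-\gamma/2}g_2 .$$
Optimizing in $\mu$, we obtain
$$\|\pi\|_*\lesssim f^{2/3}g_1^{1/3}+f^{1/3}g_2^{2/3}.$$
Since $\frac1p=\frac2{3\beta}+\frac1{3\beta'}=\frac1{3\beta}+\frac13$, Hölder's inequality in time proves (4.5).

### Step 4. From the pressure to the velocity

We claim that
$$\mathcal U\le C_0+C\mathcal P.\tag{4.9}$$
Let $m=k'\in(1,2)$. Fix $t\in I$ and $0\le\phi_0\in C_c^\infty$ with $\|\phi_0\|_m=1$. Let $\phi\ge0$ solve the adjoint problem
$$\partial_\tau\phi-u(t-\tau)\cdot\nabla\phi-\Delta\phi=0\quad(0<\tau<t),\qquad\phi(0)=\phi_0 .$$
The $L^m$ energy identity gives $\|\phi(\tau)\|_m\le1$ and $\int_0^t\|\nabla\phi^{m/2}\|_2^2\,d\tau\lesssim1$. Moreover,
$$\int u_i(t)\phi_0=\int u_i(0)\phi(t)+\int_0^t\!\!\int\pi(t-\tau)\,\partial_i\phi(\tau)\,dx\,d\tau.\tag{4.10}$$

We need an anisotropic Nash estimate: for $m<n<\infty$,
$$\|\phi(\tau)\|_{L^m_vL^n_h}\lesssim\tau^{-(\frac1m-\frac1n)}.\tag{4.11}$$

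To prove it, rescale to $\tau=1$. This preserves the norm $\|u_3\|_{(\sigma,1/q)}$. For $j\in\mathbb Z$ put $\varrho_j=1/\cosh(x_3-j)$, so that $|\varrho_j'|,|\varrho_j''|\le\varrho_j$. For $1<s<\infty$ let $\psi=(\varrho_j\phi)^{s/2}$. The weight depends only on $x_3$, so only $u_3$ appears in the weighted $L^s$ estimate:
$$\frac d{d\tau}\|\psi\|_2^2+2c\|\nabla\psi\|_2^2\le C\int(1+|u_3|)\psi^2 ,$$
where $c=c(s)>0$. Since $\int|u_3|\psi^2\lesssim\|u_3\|_q\|\psi\|_2^{1+2\sigma}\|\nabla\psi\|_2^{1-2\sigma}$, Young's inequality gives
$$\frac d{d\tau}\|\psi\|_2^2+c\|\nabla\psi\|_2^2\le b(\tau)\|\psi\|_2^2,\qquad b=C(1+\|u_3\|_q^{1/\sigma}),\quad\int_0^1b\lesssim1 .$$

With $s=m$, this yields $\|\varrho_j\phi(\tau)\|_m\lesssim a_j:=\|\varrho_j\phi_0\|_m$ for $\tau\le1$.

With $s=n$, interpolate $\|\varrho_j\phi\|_n$ between $\|\varrho_j\phi\|_m\lesssim a_j$ and $\|\varrho_j\phi\|_{3n}\lesssim\|\nabla\psi\|_2^{2/n}$. The function $z=a_j^{-n}\|\psi\|_2^2$ then satisfies $z'+c'z^{1+\kappa}\le bz$ for some $c',\kappa>0$. Hence $z(1)\lesssim1$, whatever the value of $z(0)$. That is, $\|\varrho_j\phi(1)\|_n\lesssim a_j$.

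Hölder's inequality on each unit slab now gives
$$\|\phi(1)\|^m_{L^m_vL^n_h}\le\sum_j\|\phi(1)\|^m_{L^n(\mathbb R^2\times(j,j+1))}\lesssim\sum_ja_j^m\lesssim\|\phi_0\|_m^m .$$
Scaling back proves (4.11).

Choose $n$ by $(1-\frac m2)\frac1n=\frac12-\frac1d$. Then $m<n<\infty$, because $2<d<k$. Since $\nabla\phi=\frac2m\phi^{1-m/2}\nabla\phi^{m/2}$,
$$\|\nabla\phi(\tau)\|_{L^m_vL^{d'}_h}\lesssim\|\phi\|_{L^m_vL^n_h}^{1-m/2}\|\nabla\phi^{m/2}\|_2\lesssim\tau^{-(\frac1d-\frac1k)}\|\nabla\phi^{m/2}\|_2 .$$
Insert this in (4.10), apply Cauchy–Schwarz in $\tau$, and take the supremum over $\phi_0$:
$$\|u(t)\|_k^2\le C_0+C\int_0^t\tau^{-\nu}\|\pi(t-\tau)\|_*^2\,d\tau,\qquad\nu=\frac2d-\frac2k=1-\frac2{3\beta}-2\sigma .$$
Here $0<\nu<1$, $p/2>1$ and $\frac2p+\nu-1=2(\frac13-\sigma)$. The Hardy–Littlewood–Sobolev inequality therefore proves (4.9).

### Step 5. Conclusion

By (4.3), (4.5) and (4.9), $\mathcal U\le C_0+C\mathcal G^{2/3}$. Substituting this and (4.3) into (4.4) gives
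$$\mathcal G\le C_0(1+\mathcal G^{2/3})+C\varepsilon^{1/3}\mathcal G .$$
For small $\varepsilon$, this bounds $\mathcal G$, and hence $\mathcal U$, independently of $T'$.

The exponents defining $\mathcal U$ satisfy $2(\frac13-\sigma)+3\cdot\frac{2\sigma}3=\frac23<1$. So the classical Prodi–Serrin criterion for the full velocity continues $u$ past $T$. Together with Sections 2 and 3, this proves Theorem 1. $\square$
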